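\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage[round]{natbib}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Spherical preferences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chambers and Echenique that a continuous weak order on $\R^n$, $n\geq 3$, satisfies orthogonal independence exactly when it is linear or ranks alternatives by their distance from a fixed point. The proof uses no additive representation theorem and no functional equation. Its main step is to solve two linear equations. It also covers $n=2$, the smallest dimension in which the result is true.
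\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the characterization of \df{spherical preferences} due to \citet{CE}. These are the preferences on $\R^n$ with a utility of the form $u\cdot x+c\norm{x}^2$. They include linear preferences ($c=0$) and the ideal-point preferences of spatial voting ($c<0$). The axiom behind them, orthogonal independence, concerns an agent who compares two moves away from a status quo. Her ranking must survive when both moves are followed by a third that is perpendicular to each.

The idea of the proof is to summarize a pair of alternatives by the vector
\[
\delta(x,y)=\big(x-y,\ \norm{x}^2-\norm{y}^2\big)\in\R^{n+1}.
\]
Under the axiom, this vector determines how $x$ and $y$ are ranked. Two pairs that are not parallel can be moved, without changing their vectors, until they share an endpoint. Transitivity then allows us to add the vectors. From there a nearest-point argument produces the coefficients $(u,c)$.

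The original theorem assumes $n\geq 3$. Our argument only needs two independent directions, so it works in the plane as well. It also applies when orthogonality is defined by any invertible symmetric matrix. The results are stated in Section~\ref{sec:model}, and the complete proof of the theorem is in Section~\ref{sec:proof}.

\subsection{Related literature}

The only earlier proof we know is that of \citet{CE}; we refer to its arXiv version. After treating separately the preferences that ignore some direction, they use the theorem of \citet{debreu} to obtain an additive utility in each orthonormal basis. That theorem requires three essential coordinates. In $\R^3$ they match these utilities along a sequence of rotations, using the uniqueness theorem for conjoint measurement \citep{KLST}. The result is an orthogonally additive function, whose form is given by \citet{sundaresan}. Finally they patch together triples of coordinates to reach general $n$. We use none of these steps, and none of the three theorems.

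Two of our ingredients do appear in their paper. The first assertion of Lemma~\ref{lem:rank}, which we prove again, restates their observation that a comparison of $x$ with $y$ is unaffected by a translation orthogonal to $x-y$. And their test for finite data is a system of linear inequalities whose coefficients are the vectors $\delta(x,y)$, although they do not use these vectors to prove the theorem.

Other ideas are borrowed too. The map $x\mapsto(x,\norm{x}^2)$, which turns spheres into hyperplane sections, is standard in geometry; see \citet{ES}. Passing to the set of preferred differences is the classical route to linear utility under unrestricted translation invariance; for such results see \citet{BG} and \citet{NT}. Our last step imitates the textbook proof of the separating hyperplane theorem. What we add is Lemma~\ref{lem:add}, which shows that orthogonal independence in $\R^n$ yields enough additivity in $\R^{n+1}$ for the classical route to work.

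\section{Model and main result}\label{sec:model}

\subsection{Model and notation}

A preference is a binary relation $\succeq$ on $\R^n$. We write $x\succ y$ when $x\succeq y$ holds and $y\succeq x$ fails. A function $U$ \df{represents} $\succeq$ if $x\succeq y$ is equivalent to $U(x)\geq U(y)$. Both $\R^n$ and $\R^{n+1}=\R^n\times\R$ carry the usual inner product and norm, and $x\perp y$ stands for $x\cdot y=0$.

\subsection{Axioms and main result}

The three axioms are those of \citet{CE}.

\medskip

\textbf{Origin independent orthogonal independence (OIOI):} Whenever $w,x,y,z\in\R^n$ and $z$ is orthogonal to both $x$ and $y$,
\[
w+x\succeq w+y\iff w+x+z\succeq w+y+z.
\]

\textbf{Continuity:} Every $x$ has closed contour sets $\{y:y\succeq x\}$ and $\{y:x\succeq y\}$.

\medskip

\textbf{Weak order:} Any two alternatives are comparable, and $\succeq$ is transitive.

\begin{theorem}[Chambers and Echenique, for $n\geq 3$]\label{thm:main}
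Let $n\geq 2$. The continuous weak orders on $\R^n$ that satisfy OIOI are exactly the preferences represented by one of the following functions:
\begin{enumerate}
\item $u\cdot x$, for some $u\in\R^n$;
\item $-\norm{x-x^*}$, for some $x^*\in\R^n$;
\item $\norm{x-x^*}$, for some $x^*\in\R^n$.
\end{enumerate}
\end{theorem}

Taken together, the three cases say that $\succeq$ is represented by
\begin{equation}\label{eq:U}
U(x)=u\cdot x+c\norm{x}^2\qquad\text{for some }(u,c)\in\R^{n+1}.
\end{equation}
Indeed, $c=0$ is the first case. If $c\neq 0$, then $U(x)$ differs by a constant from $c\norm{x-x^*}^2$, where $x^*=-u/(2c)$. So $c<0$ is the second case and $c>0$ is the third.

\begin{remark}
The theorem fails for $n=1$. On the line, the hypothesis of OIOI forces $z=0$ or $x=y=0$, so every weak order satisfies the axiom. The preference represented by $\sin x$ is then a counterexample.
\end{remark}

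\subsection{Other notions of orthogonality}

Chambers and Echenique obtain more general quadratic forms from axioms on a cardinal utility. When the form is given in advance, our proof yields an ordinal counterpart.

\begin{proposition}\label{prop:A}
Let $n\geq 2$, let $A$ be an invertible symmetric $n\times n$ matrix, and call $x$ and $z$ orthogonal when $z\cdot Ax=0$. A preference is a continuous weak order satisfying OIOI in this sense if and only if it is represented by $u\cdot x+c\,(x\cdot Ax)$ for some $(u,c)\in\R^{n+1}$.
\end{proposition}

\section{Intuition behind Theorem~\ref{thm:main}}

Draw a comparison $x\succeq y$ as an arrow from $y$ to $x$. By OIOI, the comparison remains valid as the arrow slides perpendicularly to itself. Each end of the arrow can therefore travel over a hyperplane.

Now take two arrows $a=x-y$ and $b=x'-y'$ that are not parallel. The hyperplane available to the tail of $a$ meets the hyperplane available to the head of $b$, say at $w$. Slide both arrows there.

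\begin{center}
\begin{tikzpicture}[scale=1]
\draw[dashed] (-1.95,2.6) -- (0.75,-1);
\draw[dashed] (0,-2.1) -- (0,1.1);
\draw[->,thick,gray] (-1.5,2) node[left,black] {$y$} -- (-0.3,2.9) node[right,black] {$x$};
\draw[->,thick,gray] (-1.8,-1.6) node[left,black] {$y'$} -- (0,-1.6) node[right,black] {$x'$};
\draw[->,thick,blue] (-1.8,0) node[left,black] {$w-b$} -- (-0.05,0);
\draw[->,thick,blue] (0,0) -- (1.2,0.9) node[right,black] {$w+a$};
\filldraw (0,0) circle (.04) node[below left] {$w$};
\end{tikzpicture}
\end{center}

Transitivity gives a third comparison, $w+a\succeq w-b$. Sliding does not change $\delta$, and $\delta$ adds along a chain, so the vector of the third comparison is the sum of the vectors of the first two. Thus improvements can be added in $\R^{n+1}$, just as they can for a linear preference. Parallel arrows are handled by taking limits.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

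\subsection{Necessity}

A preference represented by \eqref{eq:U} is a continuous weak order. If $z\perp x$, then
\[
U(w+x+z)-U(w+x)=U(z)+2c\,(w\cdot z).
\]
The right side does not involve $x$. So when $z$ is also orthogonal to $y$, adding $z$ changes the utilities of $w+x$ and $w+y$ by the same amount. This gives OIOI.

\subsection{Sufficiency}

Let $\succeq$ satisfy the three axioms. Define
\[
\delta(x,y)=\big(x-y,\ \norm{x}^2-\norm{y}^2\big),\qquad P=\{\delta(x,y):x\succ y\}\subseteq\R^{n+1}.
\]
Then $\delta(y,x)=-\delta(x,y)$ and $\delta(x,y)+\delta(y,z)=\delta(x,z)$. Also,
\begin{equation}\label{eq:delta}
\delta(w+a,w)=\big(a,\ 2a\cdot w+\norm{a}^2\big).
\end{equation}
Hence every $q=(a,s)$ with $a\neq 0$ is a value of $\delta$:
\begin{equation}\label{eq:onto}
q=\delta(w_q+a,w_q),\qquad\text{where }w_q=\frac{s-\norm{a}^2}{2\norm{a}^2}\,a.
\end{equation}

\begin{lemma}\label{lem:rank}
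Pairs with the same value of $\delta$ are ranked in the same way. The set $P$ is open and disjoint from $-P$.
\end{lemma}

\begin{proof}
Let $\delta(x,y)=\delta(x',y')$, and put $a=x-y=x'-y'$. By \eqref{eq:delta}, $z=y'-y$ is orthogonal to $a$. It is also orthogonal to $0$, so OIOI says that $y+a\succeq y$ iff $y+a+z\succeq y+z$. That is, $x\succeq y$ iff $x'\succeq y'$. The same holds for the reversed pairs, which proves the first assertion. In particular, if $x\succ y$ then $\delta(y,x)\notin P$, so $P$ and $-P$ are disjoint.

By the first assertion and \eqref{eq:onto}, $P$ consists of the $q=(a,s)$ with $a\neq 0$ and $w_q+a\succ w_q$. As $w_q$ is continuous in $q$, it remains to recall why $\{(x,y):x\succ y\}$ is open. If $x\succ y$, the sets $\{m:m\succeq x\}$ and $\{m:y\succeq m\}$ are closed, nonempty and disjoint, so they do not cover the connected space $\R^n$. Thus $x\succ m\succ y$ for some $m$. By continuity, $x'\succ m\succ y'$ for all $x'$ near $x$ and $y'$ near $y$.
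\end{proof}

Let $C$ be the closure of $P$, and let
\[
K=\{q\in\R^{n+1}:C+q\subseteq C\}.
\]
It is immediate from this definition that $K$ is closed under addition.

\begin{lemma}\label{lem:add}
If $x\succeq y$, then $2^{-j}\delta(x,y)\in K$ for $j=0,1,2,\ldots$
\end{lemma}

\begin{proof}
Write $q=(a,s)=\delta(x,y)$. We may assume $a\neq 0$, since otherwise $q=0$. Take any $p=(b,t)\in P$ such that $b$ is not a multiple of $a$. As $a$ and $b$ are linearly independent, some $w\in\R^n$ solves
\begin{equation}\label{eq:two}
2a\cdot w=s-\norm{a}^2,\qquad 2b\cdot w=t+\norm{b}^2.
\end{equation}
These equations say that $\delta(w+a,w)=q$ and $\delta(w,w-b)=p$. By Lemma~\ref{lem:rank},
\[
w+a\succeq w\succ w-b,
\]
and so $p+q=\delta(w+a,w-b)\in P$. The points $p$ that we excluded lie in a two-dimensional subspace of $\R^{n+1}$. Since $P$ is open and $n+1\geq 3$, the remaining points of $P$ are dense in $C$. Hence $C+q\subseteq C$, that is, $q\in K$.

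Now suppose $2^{-j}q\in K$, and let $h=2^{-j-1}q$. By \eqref{eq:onto}, $h$ is a value of $\delta$. Completeness and the previous paragraph give $h\in K$ or $-h\in K$. In the second case $h=2h+(-h)\in K$ as well. The lemma follows by induction.
\end{proof}

We can now finish the proof. If $P$ is empty, all alternatives are indifferent and $U=0$ represents $\succeq$. Otherwise choose $r\in -P$. The open set $-P$ is disjoint from $P$, so $r\notin C$. Let $k$ be a point of the nonempty closed set $C$ at minimal distance from $r$, and put $v=k-r\neq 0$.

Suppose $x\succeq y$, and let $q=\delta(x,y)$. For $\ep=2^{-j}$, Lemma~\ref{lem:add} gives $k+\ep q\in C$. Therefore $\norm{v+\ep q}^2\geq\norm{v}^2$, or $2v\cdot q+\ep\norm{q}^2\geq 0$. Letting $j\to\infty$, we obtain
\[
x\succeq y\ \Longrightarrow\ v\cdot\delta(x,y)\geq 0.
\]
In particular, the open set $P$ lies in the half-space $\{q:v\cdot q\geq 0\}$, and hence in its interior. So
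\[
x\succ y\ \Longrightarrow\ v\cdot\delta(x,y)>0.
\]
Write $v=(u,c)$ and define $U$ by \eqref{eq:U}. Then $v\cdot\delta(x,y)=U(x)-U(y)$. As $\succeq$ is complete, the two implications show that $U$ represents $\succeq$. \qed

\section{Proof of Proposition~\ref{prop:A}}

Put $Q(x)=x\cdot Ax$ and $U(x)=u\cdot x+cQ(x)$. If $z\cdot Ax=0$, then $U(w+x+z)-U(w+x)=U(z)+2c\,(w\cdot Az)$, and necessity follows as before.

For sufficiency, redefine $\delta(x,y)=(x-y,\ Q(x)-Q(y))$. Then \eqref{eq:delta} and \eqref{eq:onto} hold in the form
\[
\delta(w+a,w)=\big(a,\ 2Aa\cdot w+Q(a)\big),\qquad w_q=\frac{s-Q(a)}{2\norm{Aa}^2}\,Aa.
\]
In Lemma~\ref{lem:rank}, the vector $z=y'-y$ now satisfies $z\cdot Aa=0$, which is what the new axiom requires. In Lemma~\ref{lem:add}, the system \eqref{eq:two} becomes
\[
2Aa\cdot w=s-Q(a),\qquad 2Ab\cdot w=t+Q(b).
\]
It has a solution because $Aa$ and $Ab$ are linearly independent. The rest of the proof is unchanged, with the usual inner product on $\R^{n+1}$. \qed

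\end{document}
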